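\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\tr}{tr}

\title{Counterexamples to the rationality conjecture\\ for brane tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mozgovoy and Reineke conjectured that the one-variable series counting framed
cyclic modules for a consistent brane tiling has a rational plethystic
logarithm. We disprove this. It fails for the square-octagon tiling, which has
four tiles, both with and without the Donaldson--Thomas signs. It also fails
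for Model IV of the third del Pezzo surface. In each case the series has a zero
in the unit disc, and so its plethystic logarithm is not even $D$-finite. We
also prove a general obstruction, which gives infinitely many further
counterexamples: the conjecture fails whenever some tile has sufficiently many
sides compared with the number of tiles.
\end{abstract}

\section{Introduction}
A consistent brane tiling with a chosen tile determines a poset, its crystal.
Up to sign, the noncommutative Donaldson--Thomas invariants of Szendr\H{o}i
\cite{Sz} count the finite ideals of this poset \cite{MR}. For $\mathbb{C}^3$
the ideals are plane partitions, and their generating function is MacMahon's
product $M(x)=\prod_{n\geq1}(1-x^n)^{-n}$. Product formulas were proved for the
conifold and certain orbifolds by Young \cite{Y1,Y2}, and for small toric
Calabi--Yau threefolds by Nagao \cite{Na}; see also \cite{BHZ}. In 2008
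Mozgovoy and Reineke conjectured that every consistent tiling has such a
formula once all counting variables are set equal
\cite[Conjecture 8.1]{MR}. They noted that the statement in many variables is
false, and they tested the statement in one variable by computer on examples
including Model I of $dP_3$. We know of no earlier proof or counterexample.

We show that the conjecture is false for two of the standard tilings of
\cite{FHKVW}: the square-octagon phase of the cone over
$\mathbb{P}^1\times\mathbb{P}^1$ (Theorem \ref{square}), and Model IV of
$dP_3$ (Theorem \ref{dp3}). We then show that it is false for all tilings with
a sufficiently large tile (Theorem \ref{large}). Finitely many coefficients
cannot by themselves show that a series is irrational. Together with a growth
bound, however, they can force the counting series to vanish in the unit disc,
and one such zero excludes a product formula. The growth bound comes from
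cutting the crystal into copies of $\N^3$. All the calculations are exact, and
are small enough to check by hand.

\section{Basic notions}
A \emph{brane tiling} is a bipartite graph $\Gamma$ on a real $2$-torus whose
complementary regions, the \emph{tiles}, are convex polygons. We assume that
every vertex of $\Gamma$ has valency at least three. The dual quiver $Q$ has a
vertex for each tile and an arrow for each edge, and the arrows run clockwise
around white vertices. Its lift to the plane is $\tilde Q$. Each arrow $a$ lies
on two face cycles, $au$ and $av$. \emph{Equivalence} of paths is generated by
replacing a subpath $u$ by the corresponding $v$, and $A$ is the path algebra
modulo equivalence.

\begin{defn}
A brane tiling is \emph{consistent} if every edge lies in a perfect matching
and paths up to equivalence satisfy the left and right cancellation laws.
\end{defn}

In \cite{MR} there is one further condition, on extending shortest paths.
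Davison \cite[Lemma 7.3]{Da} proved that it follows from cancellation, so our
notion agrees with that of \cite{MR}. The \emph{weight} of a path is the sum of
its arrows, taken modulo differences of face cycles. We use three known
results.

\begin{enumerate}
\item[(F1)] \cite[Section 4]{MR} In a consistent tiling, two paths of
$\tilde Q$ with the same endpoints become equivalent after a power of a face
cycle is appended to one of them.
\item[(F2)] \cite[Section 6]{Bo} Cancellation holds if the arrows can be given
charges $R_a>0$ such that $\sum R_a=2$ around each face of $Q$, and
$\sum(1-R_a)=2$ over the incoming and outgoing arrows at each vertex. Charges
$R_a\geq1$ are allowed.
\item[(F3)] \cite[Section 7]{Bo} Cancellation implies algebraic consistency in
the sense of Broomhead \cite{Br}. In particular, the weight of any cycle of $Q$
is also the weight of a cycle based at any prescribed vertex.
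\end{enumerate}

Fix a consistent tiling and a tile $i$. The \emph{crystal} $\Delta$ is the set
of equivalence classes of paths starting at $i$, ordered by extension of paths.
Its elements are \emph{atoms}, and its least element is the \emph{root}. An
\emph{ideal} will always mean a finite downward closed subset. Its dimension
vector $\alpha$ records the number of its atoms ending at each tile. By
\cite[Section 4]{MR}, the generating series $Z^i(A)$ of Euler characteristics
of moduli spaces of $i$-cyclic $A$-modules counts ideals by dimension vector.
Setting all variables equal to $x$ gives
\[
Z(x)=\sum_{\Omega\text{ an ideal}}x^{|\Omega|}=\sum_{n\geq0}z_nx^n .
\]
The Donaldson--Thomas series $Z_{DT}(x)$ is the same sum with the signs
$(-1)^{\alpha_i+\langle\alpha,\alpha\rangle}$ inserted, where
$\langle\alpha,\alpha\rangle=\sum_j\alpha_j^2-\sum_{a:j\to l}\alpha_j\alpha_l$
\cite[Section 7]{MR}.

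Any power series $F$ with constant term $1$ can be written uniquely as
$\prod_{n\geq1}(1-x^n)^{-a_n}$. Its \emph{plethystic logarithm} is
\[
\Log F=\sum_{n\geq1}a_nx^n=\sum_{k\geq1}\frac{\mu(k)}{k}\log F(x^k),
\]
where $\mu$ is the M\"obius function. The same operation in many variables
commutes with setting the variables equal. The conjecture can therefore be
stated as follows.

\begin{conj}[Mozgovoy--Reineke]\label{conj}
For every consistent brane tiling and every tile $i$, the series $\Log Z$ is a
rational function.
\end{conj}

\section{Product formulas and winding numbers}
A product $\prod(1-x^n)^{-a_n}$ with polynomially bounded exponents maps each
circle $|x|=r<1$ to a loop with winding number zero about the origin. Our
strategy is to show that this cannot hold for $Z$, that is, that $Z$ has a
zero in the unit disc. We first record what follows from such a zero. Recall
that a series is \emph{$D$-finite} if it satisfies a nonzero linear
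differential equation with polynomial coefficients. Rational and algebraic
series are $D$-finite.

\begin{prop}\label{zero}
Let $F$ be holomorphic on $|x|<1$, with $F(0)=1$. Suppose that $F$ has a zero,
and let $x_0$ be one of least modulus. Then $\Log F$ has radius of convergence
$|x_0|$ and is not $D$-finite.
\end{prop}
\begin{proof}
Put $G=xF'/F$. Since $G(0)=0$, the identity
$x(\Log F)'=\sum_k\mu(k)G(x^k)$ continues $(\Log F)'$ meromorphically to the
unit disc. It has no poles in $|x|<|x_0|$. If $m(a)$ is the order of vanishing
of $F$ at $a$, then the residue of $(\Log F)'$ at $a$ is
\[
\sum_{k\geq1}\frac{\mu(k)}{k}\,m(a^k).
\]
At $x_0$ this is $m(x_0)\neq0$, which gives the radius of convergence.

Now let $p$ be a prime not dividing $m(x_0)$, and let $a^p=x_0$. The terms with
$k>p$ vanish, those with $k<p$ have denominator prime to $p$, and the term with
$k=p$ is $-m(x_0)/p$. So $a$ is a pole, and there are infinitely many poles. A
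solution of a linear differential equation with polynomial coefficients can be
singular only at the finitely many zeros of the leading coefficient.
\end{proof}

To find a zero we use the coefficients of $xF'/F=\sum_{n\geq1}c_nx^n$. If
$F=\sum f_nx^n$ with $f_0=1$, they are given by
\begin{equation}\label{newton}
c_n=nf_n-\sum_{k=1}^{n-1}c_kf_{n-k}.
\end{equation}
The next lemma is Carath\'eodory's classical inequality, applied to $\log F$.

\begin{lem}\label{cara}
Let $F$ be holomorphic and nowhere zero on $|x|<\rho$, with $F(0)=1$. For
$0<r<\rho$ and $n\geq1$ we have
\[
|c_n|\leq 2n\,r^{-n}\max_{|x|=r}\log|F(x)| .
\]
\end{lem}
\begin{proof}
The series $\log F=\sum c_nx^n/n$ converges on $|x|<\rho$. Let $B$ be the
maximum in the statement. The function $B-\log|F|$ on the circle $|x|=r$ is
nonnegative and has mean $B$. So its $n$th Fourier coefficient, which is
$-c_nr^n/2n$, has modulus at most $B$.
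\end{proof}

\begin{defn}
An \emph{octant} in $\Delta$ is the image of an injective order-preserving map
$\N^d\to\Delta$, where $0\leq d\leq3$.
\end{defn}

\begin{lem}\label{growth}
If $\Delta$ is a union of $\kappa$ octants, then $Z$ converges on $|x|<1$, and
\[
\log Z(e^{-\epsilon})\leq\kappa^3\zeta(3)/\epsilon^2\qquad(\epsilon>0).
\]
If the octants are disjoint, then $\kappa^3$ can be replaced by $\kappa$.
\end{lem}
\begin{proof}
An ideal $\Omega$ is determined by its preimages in the $\kappa$ copies of
$\N^d\subset\N^3$, and these are plane partitions. Their total size is at most
$\kappa|\Omega|$, and it equals $|\Omega|$ in the disjoint case. So for
$0<r<1$ we have $Z(r)\leq M(r^{1/\kappa})^\kappa$, and $Z(r)\leq M(r)^\kappa$
in the disjoint case. Finally,
\[
\log M(e^{-\epsilon})=\sum_{k\geq1}\frac{1}{4k\sinh^2(k\epsilon/2)}
\leq\frac{\zeta(3)}{\epsilon^2}.\qedhere
\]
\end{proof}

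\begin{cor}\label{test}
Suppose that $\Delta$ is a disjoint union of $\kappa$ octants. Let
$F=\sum f_nx^n$ satisfy $f_0=1$ and $|f_n|\leq z_n$ for all $n$. If
$|c_n|>\frac92\kappa n^3$ for some $n$, then $F$ has a zero in $|x|<1$.
\end{cor}
\begin{proof}
Otherwise Lemmas \ref{cara} and \ref{growth}, with $r=e^{-2/n}$, give
$|c_n|\leq\frac12e^2\zeta(3)\kappa n^3$. But $e^2\zeta(3)<9$.
\end{proof}

\section{Tilings from line arrangements}
Take a locally finite, doubly periodic arrangement of lines in the plane, with
bounded chambers and no triple points. Label the chambers $V$ and $F$ so that
chambers sharing a side have different labels. Choose a lattice of periods
that preserves the labels. At each crossing insert a small parallelogram,
labelled $E$, with one corner on each of the four rays, and erase the lines
inside it.

The result is a trivalent graph with convex tiles. One tile with each label
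meets each vertex. Colour a vertex white if $V,F,E$ occur clockwise around it,
and black otherwise. Adjacent vertices receive different colours, so we have a
brane tiling. Its arrows run
\[
V\longrightarrow F\longrightarrow E\longrightarrow V.
\]
Graphs of this shape are familiar from the Ising model; see \cite{Du}.

\begin{lem}\label{consistent}
Every tiling obtained in this way is consistent.
\end{lem}
\begin{proof}
A finite regular bipartite graph is a union of perfect matchings. For
cancellation we use (F2). Give each arrow $V\to F$ charge $1$. Give an arrow
between a crossing and a chamber charge $\theta/\pi$, where $\theta$ is the
angle of the chamber at that crossing. The charges around a face of $Q$ sum to
$1+\theta/\pi+(\pi-\theta)/\pi=2$. The condition at a chamber holds because its
exterior angles sum to $2\pi$. The condition at a crossing holds because the
four angles there sum to $2\pi$.
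\end{proof}

The chambers $V$, the crossings $E$ and the chambers $F$ can be regarded as the
vertices, edges and faces of a cell decomposition $X$ of the plane. The
vertices of $\tilde Q$ are then the cells of $X$. There is an arrow from each
vertex to each face containing it, from each face to each of its edges, and
from each edge to each of its endpoints.

For the rest of this section we consider two cases. In both, the lattice of
periods is the vertex set $L$ of $X$, and the root is the vertex $0$.
\begin{enumerate}
\item For the square grid, $X$ is the square lattice. We get the
\emph{square-octagon tiling}, with two octagons and two squares.
\item For the trihexagonal arrangement, with hexagons labelled $V$, the
decomposition $X$ is the triangular lattice. We get \emph{Model IV of $dP_3$},
with one dodecagon, two hexagons and three squares.
\end{enumerate}

All faces of $Q$ are triangles, so equivalence preserves length. By (F1), an
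atom is therefore a pair $(c,n)$ such that some path of length $n$ leads from
$0$ to the cell $c$. We call $n$ its \emph{layer}. Its \emph{parents} are the
atoms $(c',n-1)$ for which there is an arrow $c'\to c$, and it is a
\emph{child} of each of them. This relation generates the order on $\Delta$.

Let $P$ be the union of the faces containing $0$, which is a square or a
hexagon. The faces with a vertex in $mP$ are exactly the faces of $(m+1)P$. By
induction, for $m\geq0$:
\begin{equation}\label{layers}
\begin{array}{ll}
\text{layer }3m&\text{consists of the vertices of $X$ in }mP,\\
\text{layer }3m+1&\text{consists of the faces of $X$ in }(m+1)P,\\
\text{layer }3m+2&\text{consists of the edges of $X$ in }(m+1)P.
\end{array}
\end{equation}

\begin{lem}\label{octants}
The crystal is a disjoint union of $32$ octants in case (1), and of $36$
octants in case (2).
\end{lem}
\begin{proof}
Let $v$ be a lattice point on the boundary of $P$. For each cell $c$ there is a
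path of length three from $c$ to $c+v$. Indeed, if $c$ is a vertex then $c$ and
$c+v$ lie on a common face. If $c$ is a face then they share a vertex. If $c$
is an edge then $c+v$ lies on a face containing an endpoint of $c$. So
$(c,n)<(c+v,n+3)$ for every atom $(c,n)$.

Send $(c,n)$ to the point $(\text{barycentre of }c,\lceil n/3\rceil)$ of
$\R^3$. By (\ref{layers}), this identifies the atoms over one $L$-orbit of
cells with the intersection of a coset of $L\times\Z$ and the cone
$C=\{(u,h):h\geq0,\ u\in hP\}$. Triangulate $C$ by the cones spanned by
\[
(0,1),\quad(v,1),\quad(v',1),
\]
where $v,v'$ are consecutive lattice points on the boundary of $P$. Each such
triple is a basis of $L\times\Z$. Adding any member of it to an atom gives a
larger atom.

We make the cones disjoint in the standard way. Fix a generic $\xi$ in the
interior of $C$, and assign a point $p$ to the cone containing $p+t\xi$ for
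small $t>0$. In the coordinates given by its basis, each piece is defined by
requiring each coordinate to be either nonnegative or positive. So it meets
each coset in a translate of $\N^3$, which is an octant. There are $4$ orbits
and $8$ cones in case (1), and $6$ orbits and $6$ cones in case (2).
\end{proof}

\section{The square-octagon tiling}
\begin{thm}\label{square}
For the square-octagon tiling, with the root chosen above, each of $Z$ and
$Z_{DT}$ has a zero in $|x|<1$. Neither $\Log Z$ nor $\Log Z_{DT}$ is
$D$-finite. In particular, Conjecture \ref{conj} is false.
\end{thm}

To apply Corollary \ref{test} we will count the ideals with at most $15$ atoms.
In this section a cell stands for the atom over it in the lowest possible
layer. We write $o$ for the root and $o'$ for the atom over $0$ in layer $3$.
All parent relations below are read off from (\ref{layers}).

For $m\geq1$, let $f_m$ be the face $[m-1,m]^2$, let $r_m$ and $r'_m$ be its
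right and top edges, and let $v_m=(m,m)$. These atoms form an \emph{arm}. Their
parents are as shown in
\[
o<f_1<r_1,r_1'<v_1<f_2<r_2,r_2'<v_2<\cdots.
\]
By rotation there is an arm in each quadrant.

Between adjacent arms we single out nine atoms, which form a \emph{bridge}. We
describe the bridge on the right. A superscript $+$ refers to the upper
half-plane, and a superscript $-$ to the mirror image in the lower half-plane.
\[
\begin{array}{c|c|l}
\text{atom}&\text{cell}&\text{parents}\\ \hline
s&[0,1]\times\{0\}&f_1^+,\ f_1^-\\
a&(1,0)&s,\ r_1^+,\ r_1^-\\
g^+&[1,2]\times[0,1]&a,\ v_1^+\\
h^+&\{2\}\times[0,1]&g^+\\
k^+&[1,2]\times\{1\}&g^+,\ f_2^+\\
t&[1,2]\times\{0\}&g^+,\ g^-\\
b^+&(2,1)&h^+,\ k^+,\ r_2^+
\end{array}
\]
The nine atoms are $s,a,t,g^\pm,h^\pm,k^\pm$. It is convenient to count the two
vertices $b^\pm$ as part of the bridge too. The parents of $o'$ are the four
atoms $s$. Let $Y$ be the downward closed set formed by $o$, $o'$, the four
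arms and the four bridges.

\begin{lem}\label{Y}
Every ideal with at most $15$ atoms is contained in $Y$.
\end{lem}
\begin{proof}
A minimal atom of $\Delta\setminus Y$ has all its parents in $Y$. Layers $0$
to $3$ lie in $Y$. In layer $4$ the only atoms outside $Y$ are those over the
faces of $P$, and every atom of layer $5$ outside $Y$ is a child of one of
them. In layer $6$, the only minimal atoms outside $Y$ are $(2,0)$ and its
rotations. In layer $7$ they are $[2,3]\times[1,2]$ and its images under the
symmetries of the square. From layer $7$ onwards $Y$ consists of the arms
alone, and an atom whose parents all lie in these parts of the arms lies in an
arm. So there are no further minimal atoms.

The three types of minimal atom generate ideals of sizes $18$, $17$ and $18$.
Layer by layer, these sizes are
\[
1+4+8+4+1,\qquad 1+2+5+3+2+3+1,\qquad 1+2+4+2+2+4+2+1.\qedhere
\]
\end{proof}

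We count ideals of $Y$ with a transfer matrix. To keep track of signs, we give
weight $y$ to each atom over a vertex of $X$, and weight $x$ to all other
atoms. The generating function for the ideals of one arm satisfies
$W=1+x(1+x)^2+x^3yW$, so
\[
W=\frac{1+x(1+x)^2}{1-x^3y}.
\]

A bridge depends on an adjacent arm only through the chain
$f_1<r_1<v_1<f_2<r_2$ on that side of the arm. The number of elements of this
chain in an ideal is its \emph{level} on that side. The ideals of an arm with
level at least $j$ on a given side have generating function $w_j$, where
\[
w_0=W,\quad w_1=W-1,\quad w_2=W-1-x-x^2,\quad w_{j+3}=x^3y\,w_j .
\]
Let $\sigma_{jl}$, for $0\leq j,l\leq5$, count those with level at least $j$ on
one side and at least $l$ on the other. Then $\sigma_{jl}=w_{\max(j,l)}$, with
the two exceptions
\[
\sigma_{22}=w_2-x^2,\qquad \sigma_{55}=x^3y\,\sigma_{22}.
\]
Let $\beta_{jl}$ count the ideals of a bridge for which the least levels
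required of the two adjacent arms are exactly $j$ and $l$. Put
$\eta_3=x(1+x)$, $\eta_4=x^2(1+x)$ and $\eta_5=x^3y$. From the table, the
nonzero entries of $\beta$ are
\begin{gather*}
\beta_{00}=1,\qquad\beta_{11}=x,\qquad\beta_{22}=xy,\\
\beta_{j2}=\beta_{2j}=xy\,\eta_j,\qquad
\beta_{jl}=xy(1+x)\eta_j\eta_l\qquad(j,l\geq3).
\end{gather*}
Let $\beta'$ be $\beta$ with the entry $\beta_{00}$ replaced by $0$. The atom
$o'$ can be added exactly when all four bridges are nonempty. So the generating
function for the ideals of $Y$ is
\begin{equation}\label{transfer}
1+y\tr\big((\sigma\beta)^4\big)+y^2\tr\big((\sigma\beta')^4\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{square}]
We expand (\ref{transfer}) in pieces. Let $T$ be the product of the upper left
$3\times3$ blocks of $\sigma$ and $\beta$. The nonempty ideals containing
neither $o'$ nor any atom $g$ contribute $y\tr T^4$. With
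$\phi=xw_1+xy\sigma_{22}$, the elementary symmetric functions of the
eigenvalues of $T$ are
\[
e_1=W+\phi,\qquad e_2=\phi+x^5y^2(1+x)W,\qquad e_3=x^6y^2W,
\]
and $\tr T^4=(e_1^2-2e_2)^2-2e_2^2+4e_1e_3$. Every other nonempty ideal has at
least $10$ atoms.

Set $y=x$. Put $u=(1,x,x^2)$ and $\gamma=\eta_3w_3+\eta_4w_4+\eta_5w_5$. Among
ideals without $o'$, those with exactly one atom $g$, and those with exactly
two which lie in the same bridge, contribute respectively
\[
8x^3\gamma\;uT^2(w_2,w_2,\sigma_{22})^{\top},\qquad
4x^3(1+x)\gamma^2\;uT^2(1,1,1)^{\top}.
\]
Those with atoms $g$ in more than one bridge contribute $4x^{15}+O(x^{16})$.
The ideals containing $o'$ give the last term of (\ref{transfer}). The
resulting numbers of ideals of size $n$ are as follows.
\[
\begin{array}{l|rrrrrr}
n&10&11&12&13&14&15\\ \hline
\text{no $o'$, no $g$}&1996&3124&4680&6839&9708&13442\\
\text{no $o'$, one $g$}&8&40&160&488&1272&2936\\
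\text{no $o'$, several $g$}&0&0&0&4&28&136\\
\text{with }o'&1&8&28&64&122&216
\end{array}
\]
Lemma \ref{Y} and the recursion (\ref{newton}) now give
\[
\begin{array}{r|r|r@{\qquad}r|r|r@{\qquad}r|r|r}
n&z_n&c_n&n&z_n&c_n&n&z_n&c_n\\ \hline
1&1&1&6&188&-47&11&3172&24377\\
2&4&7&7&380&-678&12&4868&71585\\
3&14&31&8&696&-2201&13&7395&102337\\
4&36&71&9&1217&-3155&14&11130&-72002\\
5&89&116&10&2005&1652&15&16730&-826174
\end{array}
\]
We have
\[
|c_{15}|=826174>486000=\tfrac92\cdot32\cdot15^3 .
\]
By Lemma \ref{octants} and Corollary \ref{test}, $Z$ has a zero in the unit
disc.

For the signed series, note that the number of arrows from any vertex of $Q$ to
any other is even. So $\langle\alpha,\alpha\rangle\equiv|\Omega|\pmod 2$, and
$Z_{DT}(-x)=\sum_\Omega(-1)^{\alpha_i}x^{|\Omega|}$. This corresponds to
$y=-x$. Modulo $x^{10}$ only $1+y\tr T^4$ contributes, and we get
\begin{align*}
Z_{DT}(-x)\equiv1&-x-4x^2-14x^3-36x^4-81x^5\\
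&-156x^6-244x^7-312x^8-257x^9 .
\end{align*}
For this series the numbers $-c_1,\ldots,-c_9$ are
\[
1,\ 9,\ 55,\ 249,\ 1036,\ 4143,\ 16346,\ 64985,\ 259237 .
\]
Since $259237>104976=\frac92\cdot32\cdot9^3$, Corollary \ref{test} shows that
$Z_{DT}$ also has a zero in the unit disc. The tiling is consistent by Lemma
\ref{consistent}, and Proposition \ref{zero} completes the proof.
\end{proof}

\section{The third del Pezzo surface}
\begin{thm}\label{dp3}
For Model IV of $dP_3$, rooted at the dodecagon, $Z$ has a zero in $|x|<1$, and
$\Log Z$ is not $D$-finite.
\end{thm}
\begin{proof}
Let $p_j$, for $j\in\Z/6$, be the corners of the hexagon $P$. By
(\ref{layers}), layer $1$ consists of the six triangles $t_j$ with vertices
$0,p_{j-1},p_j$. Layer $2$ consists of the six spokes $s_j=[0,p_j]$, with
parents $t_j,t_{j+1}$, and the six outer edges $r_j=[p_{j-1},p_j]$, with parent
$t_j$. The atom $(p_j,3)$ has parents $s_j,r_j,r_{j+1}$.

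An arm starts at each $(p_j,3)$. For each $m\geq1$ it contains the vertex
$mp_j$ in layer $3m$, the two triangles containing $[mp_j,(m+1)p_j]$ in layer
$3m+1$, and their three edges ending at $(m+1)p_j$ in layer $3m+2$. Except for
$(p_j,3)$, each atom of an arm has all its parents in that arm. The generating
function $w$ for the nonempty ideals of an arm therefore satisfies
\[
w=x\big(1+2x(1+x)+x^2(1+x)^3+x^5w\big),
\]
and so
\[
w=\frac{x+2x^2+3x^3+3x^4+3x^5+x^6}{1-x^6}.
\]

Let $Y$ be the union of layers $0,1,2$ and the six arms. An ideal meets
$\{t_j,r_j\}$ in $\emptyset$, $\{t_j\}$ or $\{t_j,r_j\}$. Using these as
states, the generating function for the ideals of $Y$ is $1+x\tr T^6$, where
\[
T=\begin{pmatrix}1&0&0\\0&x&0\\0&0&x^2\end{pmatrix}
\begin{pmatrix}1&1&1\\1&1+x&1+x\\1&1+x&1+x+xw\end{pmatrix}.
\]
The elementary symmetric functions of its eigenvalues are
\begin{gather*}
e_1=1+x+2x^2+x^3+x^3w,\\
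e_2=x^2+x^3+(x^3+x^4+x^5)w,\qquad e_3=x^5w,
\end{gather*}
and $\tr T^6=(e_1^3-3e_1e_2+3e_3)^2-2(e_2^3-3e_1e_2e_3+3e_3^2)$. Its
coefficients in degrees $0$ to $12$ are
\[
1,\ 6,\ 21,\ 56,\ 126,\ 246,\ 432,\ 696,\ 1059,\ 1552,\ 2250,\ 3252,\ 4719.
\]

In layers $5$ and above, every atom outside $Y$ has a parent outside $Y$. So
$\Delta\setminus Y$ has seven minimal atoms. One is $(0,3)$, which generates an
ideal of size $14$. The others lie in layer $4$, over the triangles with
vertices $p_{j-1},p_j,p_{j-1}+p_j$. Each of these generates an ideal of size
$1+3+5+2+1=12$. Exactly seven atoms can be added to such an ideal: the three
remaining triangles of layer $1$, and four triangles in arms. No ideal of size
$13$ contains two of the minimal atoms. Hence
\[
Z\equiv1+x\tr T^6+6x^{12}+42x^{13}\pmod{x^{14}} .
\]
By (\ref{newton}), the numbers $c_1,\ldots,c_{13}$ are
\begin{gather*}
1,\ 11,\ 46,\ 91,\ -24,\ -754,\ -2197,\ -1237,\\
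12898,\ 50456,\ 62294,\ -186218,\ -1064530 .
\end{gather*}
Since $1064530>355914=\frac92\cdot36\cdot13^3$, the theorem follows from Lemma
\ref{octants}, Corollary \ref{test} and Proposition \ref{zero}.
\end{proof}

\section{Tilings with a large tile}
We now return to arbitrary consistent tilings. A tile with $2D$ sides has $D$
outgoing arrows.

\begin{thm}\label{large}
For all $\delta>0$ and $0<\rho\leq1$ there is a number $D_0$ with the following
property. Take a consistent brane tiling with $N$ tiles, and let $i$ be a tile
with the greatest number of sides, say $2D$. If $D\geq\max(D_0,N^\delta)$, then
$Z$ has a zero in $|x|<\rho$. Consequently $\Log Z$ has radius of convergence
less than $\rho$ and is not $D$-finite.
\end{thm}

The main step is a growth bound that depends only polynomially on $N$.

\begin{lem}\label{cover}
The crystal of a consistent tiling with $N$ tiles is a union of $O(N^{31})$
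octants, with an absolute implied constant.
\end{lem}
\begin{proof}
Choose a perfect matching of $\Gamma$, and two simple cycles of $\Gamma$
spanning the rational first homology of the torus. For a path $u$ in $Q$, let
$\psi(u)\in\Z^3$ consist of its intersection numbers with the two cycles and
the number of its arrows dual to edges of the matching. The map $\psi$ is
additive and depends only on the weight. In the maximum norm, $|\psi(u)|$ is at
most the length of $u$.

An atom is determined by its final tile and its value under $\psi$. Indeed, the
first two coordinates then determine the endpoint in $\tilde Q$, and the third
detects the power of the face cycle in (F1).

Let $S$ be the set of values of $\psi$ on simple oriented cycles of $Q$. Then
$S\subset[-N,N]^3$, so $|S|=O(N^3)$. Removing simple cycles from a path $u$,
one at a time, gives
\[
\psi(u)=\psi(u_0)+\sum_{s\in S}n_ss,\qquad n_s\in\N,
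\]
where $u_0$ has the same endpoints as $u$ and length less than $N$. Order $S$.
Keeping $u_0$ fixed, choose the lexicographically least solution $(n_s)$ of
this equation, and let $S'=\{s:n_s\geq6N^3\}$.

We claim that $S'$ is linearly independent. Otherwise Cramer's rule gives a
nonzero integer relation on $S'$ with coefficients of modulus at most $6N^3$.
Adding and subtracting it both give nonnegative solutions, and one of them is
smaller than $(n_s)$. This proves the claim.

By (F3), every $s\in S$ is realised by a cycle at the final tile of $u$. So
there is an atom $p$ ending at this tile with
$\psi(p)=\psi(u_0)+\sum_{s\notin S'}n_ss$. Appending cycles with values in $S'$
to $p$ produces an octant, and this octant contains the class of $u$. Since
$|\psi(p)|=O(N^7)$, there are $O(N\cdot N^{21})$ possibilities for $p$. There
are $O(N^9)$ possibilities for $S'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
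By Lemmas \ref{cover} and \ref{growth}, $Z$ converges on the unit disc and
$\log Z(1/2)=O(N^{93})$. Fix an integer $n>1+93/\delta$. If $Z$ has no zero in
$|x|<\rho$, then Lemma \ref{cara} with $r=\rho/2$ gives
\begin{equation}\label{upper}
|c_n|\leq C\,D^{93/\delta},
\end{equation}
where $C$ depends only on $n$ and $\rho$.

No relation applies to a path of length one. So the $D$ arrows leaving $i$ are
distinct atoms, each with only the root below it, and
$z_n\geq\binom{D}{n-1}$. For $m\geq1$, every ideal of size $m+1$ is obtained
from one of size $m$ by choosing one of its atoms and extending it by an arrow.
So $z_{m+1}\leq mDz_m$, and $z_m\leq(m-1)!\,D^{m-1}$.

The coefficient $c_n/n$ of $x^n$ in $\log Z$ is $z_n$ plus a fixed linear
combination of products $z_{m_1}\cdots z_{m_l}$, where $l\geq2$ and the $m_j$
are positive with sum $n$. Each such product is $O_n(D^{n-2})$. Therefore
\[
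\frac{c_n}{n}\geq\frac{D^{n-1}}{(n-1)!}-O_n(D^{n-2}).
\]
Since $n-1>93/\delta$, this contradicts (\ref{upper}) once $D$ is large in
terms of $\delta$ and $\rho$. The last assertion follows from Proposition
\ref{zero}.
\end{proof}

\begin{cor}
There are consistent brane tilings for which $\Log Z$ has arbitrarily small
radius of convergence.
\end{cor}
\begin{proof}
Let $k\geq2$, and choose an irrational $\theta$ with $0<\theta<1/(2k^2)$. In
the $(s,t)$-plane consider the $\Z^2$-periodic arrangement
\[
t=js-\theta j^2+m,\qquad 1\leq j\leq k,\quad m\in\Z .
\]
Lines with slopes $j\neq j'$ meet at points with $s\in\theta(j+j')+\Q$, so
there are no triple points. The lattice $(2\Z)^2$ preserves the labelling of
the chambers. The quotient torus has $4\sum_{j<j'}(j'-j)$ crossings and, by
Euler's formula, equally many chambers. Lemma \ref{consistent} therefore gives
a consistent tiling with $N=O(k^3)$.

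In the strip $0\leq s\leq2k\theta$, the lines with a given $m$ satisfy
$|t-m|\leq\theta k^2<1/2$, so they meet no other lines there. Among them, the
line of slope $j$ is strictly highest at $s=2j\theta$. So the chamber just
above them has at least $k$ sides, and the corresponding tile has at least $2k$
sides. Thus $D\geq k\geq N^{1/4}$ for large $k$, and Theorem \ref{large}
applies with $\delta=1/4$ and any fixed $\rho$.
\end{proof}

\section{Final remarks}
\begin{rem}
Rationality is not a property of the singularity alone. The other standard
tiling for the cone over $\mathbb{P}^1\times\mathbb{P}^1$ consists of four
squares. It is a double cover of the conifold tiling, so it has the same
crystal, and it satisfies Conjecture \ref{conj} by Young's formula \cite{Y1}.
A single Seiberg duality turns it into the square-octagon tiling
\cite{FHKVW}.
\end{rem}

\begin{rem}
We have not determined exactly which tilings have rational $\Log Z$. The
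charges in Lemma \ref{consistent} take the value $1$ on some arrows. Our
examples satisfy all the hypotheses of \cite{MR}, but they do not settle the
question for the smaller class of geometrically consistent tilings, which admit
charges that are all less than $1$. Lemma \ref{cover} applies to that class
too. Combined with Lemmas \ref{cara} and \ref{growth}, it shows that whenever
$Z$ has a zero in the unit disc, a finite computation will prove that it does.
\end{rem}

\begin{thebibliography}{99}
\bibitem{BHZ} J.~Bao, Y.-H.~He, A.~Zahabi, \emph{Crystal melting, BPS quivers
and plethystics}, arXiv:2202.12850.
\bibitem{Bo} R.~Bocklandt, \emph{Consistency conditions for dimer models},
Glasgow Math. J. \textbf{54} (2012), arXiv:1104.1592.
\bibitem{Br} N.~Broomhead, \emph{Dimer models and Calabi--Yau algebras},
Mem. Amer. Math. Soc. \textbf{215} (2012).
\bibitem{Da} B.~Davison, \emph{Consistency conditions for brane tilings},
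J. Algebra \textbf{338} (2011), arXiv:0812.4185.
\bibitem{Du} J.~Dub\'edat, \emph{Exact bosonization of the Ising model},
arXiv:1112.4399.
\bibitem{FHKVW} S.~Franco, A.~Hanany, K.~D.~Kennaway, D.~Vegh, B.~Wecht,
\emph{Brane dimers and quiver gauge theories}, JHEP \textbf{01} (2006) 096,
arXiv:hep-th/0504110.
\bibitem{MR} S.~Mozgovoy, M.~Reineke, \emph{On the noncommutative
Donaldson--Thomas invariants arising from brane tilings}, Adv. Math.
\textbf{223} (2010), arXiv:0809.0117.
\bibitem{Na} K.~Nagao, \emph{Derived categories of small toric Calabi--Yau
3-folds and counting invariants}, arXiv:0809.2994.
\bibitem{Sz} B.~Szendr\H{o}i, \emph{Non-commutative Donaldson--Thomas theory
and the conifold}, Geom. Topol. \textbf{12} (2008), arXiv:0705.3419.
\bibitem{Y1} B.~Young, \emph{Computing a pyramid partition generating function
with dimer shuffling}, J. Combin. Theory Ser. A \textbf{116} (2009).
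\bibitem{Y2} B.~Young, with an appendix by J.~Bryan, \emph{Generating
functions for colored 3D Young diagrams and the Donaldson--Thomas invariants of
orbifolds}, Duke Math. J. \textbf{152} (2010).
\end{thebibliography}
\end{document}
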